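\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Le}{\mathbb{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\zb}{{\bar z}}
\def\<{\langle}
\def\>{\rangle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title{Umbilical submanifolds of symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
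\maketitle

\begin{abstract}
We classify the umbilical surfaces, of any codimension, of every Riemannian symmetric space. They form four explicit families, two of which have members lying in no totally geodesic product of space forms. The proof also gives the explicit list in all higher dimensions.
\end{abstract}

\section{Introduction}

An isometric immersion $f\colon M^m\to N$, $m\geq 2$, is called \emph{umbilical} when its second fundamental form is the metric of $M$ times a normal vector field $H$, the mean curvature vector.

When $N$ is a symmetric space, the basic result is due to Nikolayevsky \cite{ni}: an umbilical submanifold of dimension $m\geq 3$ that is not totally geodesic lies in a totally geodesic product of space forms. Later work has concentrated on products $\Q_{k_1}^{n_1}\times\Q_{k_2}^{n_2}$ with two factors. For $k_1+k_2\neq0$, these were treated by Mendon\c ca and Tojeiro \cite{mt1} when $m\geq3$ and by Orjuela and Tojeiro \cite{ot} when $m=2$, up to the cases $\Sf^n\times\R$ and $\Hy^n\times\R$, for which see \cite{st,mt2,jt}. Jimenez and Tojeiro \cite{jt} then settled the case $k_1+k_2=0$. Surfaces stand apart in these results: the main theorem of \cite{ot} contains two families of flat surfaces with no analogue in higher dimensions.

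Here we allow $N$ to be any symmetric space. Theorem \ref{thm:main} shows that, up to totally geodesic immersions, there are four families, described in Section 3. Two of them exist in every dimension and lie in products of space forms. They are the diagonal submanifolds of constant curvature, and a family attached to pencils of quadrics, for which the curvatures satisfy $\sum 1/k_i=0$. The other two exist only for $m=2$. One consists of flat orbits of complex one-parameter groups and includes the flat surfaces of \cite{ot}. The other consists of surfaces homothetic to Hamilton's cigar. Both have members that lie in no totally geodesic product of space forms. Thus Nikolayevsky's reduction, which is quoted in \cite{ot,jt} without a restriction on $m$, is false for surfaces. Corollary \ref{cor:fail} says exactly where it fails.

The main new case is $m=2$. The case $m\geq3$ follows with little extra work, so we include it, without using \cite{ni} and without claiming the reduction as new. The use of the light cone is close to that in \cite{jt}. The key step, Lemma \ref{le:ext}, is a presentation of a Lie algebra of the kind that occurs in the theory of the Landau--Lifshitz equation \cite{rm,ilmt}. Its proof contains a small case of the homology computation of Garland and Lepowsky \cite{gl}, which we carry out by hand.

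\section{Preliminaries}

All manifolds are connected, and totally geodesic submanifolds may be immersed. For the standard facts on symmetric spaces used below, see \cite{he}.

\subsection{The fundamental equations}

Let $N=\R^{n_0}\times N_1\times\dots\times N_\ell$ be a simply connected symmetric space, with each $N_i$ irreducible and nonflat. Let $\g=\R^{n_0}\oplus\g_1\oplus\dots\oplus\g_\ell$ be the Lie algebra of its transvection group. Each $o\in N$ defines an involution $\sigma_o$ of $\g$, with $(-1)$-eigenspace $\p_o=T_oN$ and $(+1)$-eigenspace $[\p_o,\p_o]$. The curvature tensor is $\tilde R(u,v)w=-[[u,v],w]$. The metric extends to an invariant bilinear form $\<\,,\>$ on $\g$ for which the summands are orthogonal. Each $\g_i^\C$ is simple or is the sum of two simple ideals exchanged by $\sigma_o$.

The differential of a map $f\colon M\to N$ thus becomes a $\g$-valued one-form $\theta$. A vector field $Y$ along $f$ becomes a $\g$-valued function, and
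\be\label{eq:dY}
dY(v)=\tilde\nabla_vY+[\theta(v),Y].
\ee

We call $f\colon(M^m,g)\to N$ an \emph{umbilical map} if $\nabla df=g\otimes H$ for some vector field $H$ along $f$. A map into a product is umbilical if and only if its components are. If an umbilical map is conformal, $f^*\<\,,\>=\rho g$, then $v(\rho)g(w,w)=2g(v,w)\<H,f_*w\>$, and taking $w\perp v$ shows that $\rho$ is constant. Hence \emph{a nonconstant conformal umbilical map is an umbilical isometric immersion for a constant multiple of $g$.}

Suppose that $g$ is a constant multiple of $|dx|^2/E$ on an open set $U\subset\R^m$. Subscripts denote derivatives. If $v\in\C^m$ is a constant null vector, then $\nabla_vv=-(E_v/E)v$. So by \eqref{eq:dY}, $f$ is umbilical if and only if
\be\label{eq:umb}
(E\theta(v))_v=\tilde\nabla_v(Ef_v)=0\quad\text{for all null }v.
\ee
It is conformal if and only if $\<f_v,f_v\>=0$ for all null $v$. We set
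$$\Delta(v)=E_v^2-2EE_{vv}.$$
This vanishes for all null $v$ when $E=(1+c|x|^2)^2$.

When $m=2$ we use a complex coordinate $z$, and write $\Delta=\Delta(\partial_z)$ and $\tau=EE_{z\zb}-E_zE_\zb$. By \eqref{eq:umb}, for an umbilical map the $\g^\C$-valued functions
$$a=E\theta(\partial_z),\qquad b=\bar a=E\theta(\partial_\zb)$$
are antiholomorphic and holomorphic, respectively. Write $a'=a_\zb$, $b'=b_z$ and
$$p=Eb'-E_zb=E^2\theta(\partial_\zb)_z,\qquad q=Ea'-E_\zb a=E^2\theta(\partial_z)_\zb.$$
By \eqref{eq:dY}, $p-q=2[a,b]$ and $p+q=2E^2\tilde\nabla_zf_\zb$. Hence, with $\sigma=\sigma_{f(z)}$,
\be\label{eq:str}
2[a,b]=p-q,\qquad \sigma a=-a,\qquad\sigma p=-q.
\ee
The definition of $q$ also gives
\be\label{eq:Tq}
Eq_z-E_zq=-\tau a.
\ee

The next lemma is standard.

\begin{lemma}\label{le:an}
Let $f\colon M^m\to N$ be an umbilical isometric immersion. Then $g$ and $f$ are real analytic in a suitable atlas. If $m\geq3$, the open set where $H\neq0$ is conformally flat.
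\end{lemma}

\begin{proof}
The Gauss and Codazzi equations read
\be\label{eq:gc}
\tilde R(u,v)w=R(u,v)w+\<v,w\>\tilde\nabla_uH-\<u,w\>\tilde\nabla_vH.
\ee
For an orthonormal frame $e_i$, it follows that
$$\tilde\nabla_uH=-|H|^2u+\frac1{m-1}\sum_i(\tilde R(u,e_i)e_i)^\perp.$$
Take the frame parallel along the geodesic with initial vector $\sum x_ie_i$. Then $(f,f_*e_i,H)$ solves an ordinary differential equation that is analytic in the unknowns and in the parameters $x_i$. So $f$ and $g$ are analytic in normal coordinates. The transition maps are isometries of analytic metrics, hence analytic.

Differentiating \eqref{eq:gc} in a direction $y$ and using $\tilde\nabla\tilde R=0$ gives
\begin{multline*}
\<y,u\>\tilde R(H,v)w+\<y,v\>\tilde R(u,H)w+\<y,w\>\tilde R(u,v)H\\
=(\nabla_yR)(u,v)w+\<R(u,v)w,y\>H+\<v,w\>\tilde\nabla^2_{y,u}H-\<u,w\>\tilde\nabla^2_{y,v}H.
\end{multline*}
Pairing with $H$ writes $|H|^2R$ as a sum of terms with $g$ as a factor. So the Weyl tensor vanishes where $H\ne0$. Now pair with a tangent vector $t$, and use \eqref{eq:gc} and
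$$\<\tilde\nabla^2_{y,u}H,t\>=-y(|H|^2)\<u,t\>-\tfrac12u(|H|^2)\<y,t\>.$$
This writes $\nabla R$ as a linear combination of tensors of the type $g\otimes g\otimes d|H|^2$. The Cotton tensor is then a combination of tensors of the type $g\otimes d|H|^2$. Being trace-free, it vanishes.
\end{proof}

\subsection{The light cone}

Let $\Le=\R\times\R^m\times\R$ carry the Lorentzian form $\eta(y,y)=y_1^2+\dots+y_m^2-y_0y_\infty$, and put $X(x)=(1,x,|x|^2)$. Then $\eta(X,X)=0$ and $\eta(dX,dX)=|dx|^2$. For $k\neq0$ we realize $\Q_k^n$, $n\geq1$, as a component of the quadric $\<y,y\>=1/k$ in Euclidean or Lorentzian $(n+1)$-space.

\begin{lemma}\label{le:cone}
A map $F\colon U\to\Q^n_k$, $k\ne0$, has the form $F=AX/\sqrt E$ with $A$ linear if and only if it is umbilical and
\be\label{eq:hopf}
k\<F_v,F_v\>=-\Delta(v)/4E^2\quad\text{for all null }v.
\ee
\end{lemma}

\begin{proof}
For $L=\sqrt EF$ we have $\sqrt EL_{vv}=(EF_v)_v-\Delta(v)F/4E$. The component tangent to $\Q_k^n$ is $\tilde\nabla_v(EF_v)$, and the normal one is $-(kE\<F_v,F_v\>+\Delta(v)/4E)F$. Finally, $L_{vv}=0$ for all null $v$ means that the Hessian of $L$ is pure trace, that is, $L=AX$.
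\end{proof}

We say that $f\colon U\to N$ is of \emph{M\"obius type} if there are a symmetric bilinear form $B$ on $\Le$ and a linear map $\iota\colon\Lambda^2\Le\to\g$ such that
\be\label{eq:mob}
E=B(X,X),\qquad \theta=\frac{\iota(X\wedge dX)}{B(X,X)}.
\ee
Such a map satisfies \eqref{eq:umb}. The formula for $\theta$ is unchanged if $X$ is multiplied by a function.

For $m=2$, put $\hat a=X\wedge X_z$ and $\hat b=X\wedge X_\zb$. These are quadratic polynomials in $\zb$ and in $z$, respectively, and their six coefficients form a basis of $\Lambda^2\Le^\C$. So an umbilical map of a surface is of M\"obius type if and only if $E_{zzz}=0$ and $b'''=0$.

\subsection{Reduction of codimension}

We call $f$ \emph{full} if the values of $\theta$ generate $\g$. A full map lies in no proper totally geodesic submanifold, and its components are full. A full analytic map is full on every open set.

\begin{lemma}\label{le:red}
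Every map $f$ from a simply connected manifold into a symmetric space has the form $j\circ\bar f$, where $\bar f$ is a full map into a simply connected symmetric space and $j$ is a totally geodesic isometric immersion.
\end{lemma}

\begin{proof}
Lift $f$ to the universal cover $N$ of the target. Let $\mathfrak l$ be the subalgebra generated by the values of $\theta$, let $o=f(x_0)$, and consider the Lie triple system $\m=\mathfrak l\cap\p_o$. Along a curve $c$ starting at $x_0$, solve $\gamma'\gamma^{-1}=\theta(c')$ with $\gamma(0)=1$. Then $f(c)=\gamma o$, so $\gamma^{-1}\gamma'=\Ad(\gamma^{-1})\theta(c')\in\m$. Hence $f$ takes values in the orbit of $o$ under the group generated by $\m$, which is the totally geodesic submanifold tangent to $\m$. If $\m=\p_o$, then $f$ is full. Otherwise we use induction on $\dim N$.
\end{proof}

\subsection{Spaces of complex type}

Let $C$ be the product of $\C^n$ and a simply connected complex semisimple Lie group. Let $K$ be the product of $i\R^n$ and a maximal compact subgroup. We call $P=C/K$, with any invariant metric, a space of \emph{complex type}. Its irreducible factors are those of Cartan's type IV, and the only one of rank one is $\Hy^3=SL(2,\C)/SU(2)$.

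Fix $o\in P$. The Lie algebra of $C$ is $\mathfrak c=\p_o\oplus i\p_o$. Conjugation $Z\mapsto Z^*$ with respect to $\p_o$ integrates to an anti-automorphism of $C$. The metric extends to an invariant complex bilinear form $(\,,)$ on $\mathfrak c$. Let $\pi\colon\g^\C\to\mathfrak c$ be the complex linear extension of the inclusion $\g\subset\mathfrak c$. For each $y\in P$ it maps $\p_y^\C$ isometrically onto $\mathfrak c$.

For a map $f=\gamma o$ of a plane domain, put $\Phi=\gamma\gamma^*$. Then $d\Phi\,\Phi^{-1}=2\theta$ and $\p_{f(z)}=\{Y:Y=\Ad(\Phi)Y^*\}$. Hence
\be\label{eq:xi}
\xi:=\pi(E\theta(\partial_z))=\tfrac12E\,\Phi_z\Phi^{-1},\qquad E^2\<f_z,f_z\>=(\xi,\xi).
\ee
By \eqref{eq:umb}, $f$ is umbilical if and only if $\xi_z=0$. The function $\xi$ does not depend on $o$, and together with one value of $f$ it determines $f$.

\section{Four families of umbilical submanifolds}

Each example below is a complete manifold $\Sigma$ with an umbilical isometric immersion $\tilde f\colon\Sigma\to\tilde N$ into a simply connected symmetric space.

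\begin{example}\label{ex:diag}
Let $f_i\colon\Q^m_c\to\Q^{n_i}_{k_i}$ be umbilical homothetic immersions between space forms, possibly flat. Then $\tilde f=(f_1,\dots,f_\ell)$ is umbilical and homothetic.
\end{example}

\begin{example}\label{ex:pencil}
Let $k_1,\dots,k_\ell$ be nonzero numbers and $\lambda_1,\dots,\lambda_\ell$ real numbers with
$$\sum_i\frac1{k_i}=0,\qquad\rho:=\sum_i\frac{\lambda_i}{k_i}>0.$$
Let $B$ be a symmetric bilinear form on $\Le$. Let $A_i$ be linear maps from $\Le$ to the flat spaces containing $\Q_{k_i}^{n_i}$, $n_i\geq1$, such that
\be\label{eq:pencil}
k_i\<A_iy,A_iy\>=B(y,y)+\lambda_i\eta(y,y).
\ee
The future null rays of $\Le$ form a sphere $\Sf^m$. On a component of the subset where $B>0$, define
$$\tilde f=\frac{(A_1X,\dots,A_\ell X)}{\sqrt{B(X,X)}},$$
where $X$ is any vector on the ray. After changing the signs of some $A_i$, this is a map into $\prod\Q_{k_i}^{n_i}$. We pass to the universal covers of the domain and of the target, so that a factor with $n_i=1$ becomes $\R$.

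The map is umbilical by Lemma \ref{le:cone}. With $E=B(X,X)$, its $i$-th component induces the form
$$\frac1{k_i}\left(\frac{B(dX,dX)+\lambda_i\eta(dX,dX)}{E}-\frac{B(X,dX)^2}{E^2}\right),$$
and these add up to $\rho\,\eta(dX,dX)/E$. Some $k_i$ is positive, so $\sqrt E=\sqrt{k_i}\,|A_iX|$ is Lipschitz on the round sphere $\Sf^m$. Hence the metric is complete.

All numbers $k_i$ with $\sum1/k_i=0$ occur. Indeed, take $B$ positive definite, with $\lambda_i$ near $0$ if $k_i>0$ and very negative if $k_i<0$. For $\ell=2$ the ambient spaces are the conformally flat products studied in \cite{jt}.
\end{example}

\begin{example}\label{ex:flat}
Let $P$ be of complex type, and let $0\neq Z\in\mathfrak c$ satisfy $(Z,Z)=0$. Define
$$\tilde f\colon\C\to P,\qquad\tilde f(z)=\exp(zZ)\,o.$$
With $E=1$ we have $2\xi=Z$. By \eqref{eq:xi}, $\tilde f$ is a complete flat umbilical surface. It is a projection of a holomorphic null curve, as studied in \cite{ktuy}.

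If $P=\R^n\times\Hy^3_{k_1}\times\dots\times\Hy^3_{k_\ell}$ and $Z=(Z_0,\dots,Z_\ell)$, the only condition is that the complex numbers $(Z_i,Z_i)$ add up to zero. The flat surfaces of \cite{ot} arise for $P=\R^2\times\Hy^3_k$ and $P=\Hy^3_{k_1}\times\Hy^3_{k_2}$.
\end{example}

\begin{example}\label{ex:cigar}
Let $P$ be of complex type, and let $0\neq h\in\p_o$ and $Z\in\mathfrak c$ satisfy $[h,Z]=Z$. Put $k=1/|h|^2$ and $E=1+|z|^2$. Define $\tilde f\colon\C\to\Sf^2_k\times P$ by
$$\tilde f(z)=\left(\frac{(1,z)}{\sqrt{kE}},\ \exp(zZ)\exp\big(\tfrac12(\log E)h\big)\,o\right).$$
The first component is umbilical by Lemma \ref{le:cone}, and it contributes $-\zb^2/4k$ to $E^2\<\tilde f_z,\tilde f_z\>$. For the second, $\Ad(\exp zZ)h=h-zZ$ gives
$$2\xi=EZ+\zb(h-zZ)=Z+\zb h,$$
so it is umbilical too. Since $Z=[h,Z]$ is orthogonal to $Z$ and to $h$, it contributes $\zb^2|h|^2/4$. Hence $\tilde f$ is an umbilical surface, and its metric is a constant multiple of the complete metric $|dz|^2/(1+|z|^2)$.
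\end{example}

\begin{proposition}\label{pr:full}
Let $P$ be irreducible of complex type. For suitable $Z$ and $h$, neither the surface of Example \ref{ex:flat} nor the second component of Example \ref{ex:cigar} lies in a proper totally geodesic submanifold of $P$.
\end{proposition}

\begin{proof}
Take Chevalley generators $e_j,e_j^*,h_j$ of $\mathfrak c$. Put $Z=\sum c_je_j$ with $c_j>0$, chosen so that the simple roots take distinct values on $h_0=[Z,Z^*]=\sum c_j^2h_j$. Then $(Z,Z)=0$. Let $h$ be half the sum of the positive coroots, so that $[h,Z]=Z$.

Let $\m\subset\mathfrak c$ be the complexified tangent space at $o$ of a totally geodesic submanifold containing the image of one of the two maps. It contains $Z$, $Z^*$ and the value of $\tilde\nabla_\zb\tilde f_z$ at $0$. By \eqref{eq:dY}, this value is $h_0/4$ or $h_0/4+h/2$, a nonzero combination of the $h_j$.

Since $\m$ is a Lie triple system, it is invariant under $\ad h_0$, so it contains all $e_j$ and $e_j^*$. Therefore $\m$ generates $\mathfrak c$, and $h_j\in[\m,\m]$. It follows that $\m\cap[\m,\m]$ is a nonzero ideal of the simple algebra $\mathfrak c$. Thus $\m=\mathfrak c$.
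\end{proof}

For $P=SL(3,\C)/SU(3)$, for instance, one can take $Z=e_1+2e_2$.

\section{The main step}

\subsection{Maps of M\"obius type}

For a symmetric bilinear form $\beta$ on $\Le$, define a bracket on $\Lambda^2\Le$ by
$$[u\wedge v,w\wedge y]_\beta=\beta(u,w)v\wedge y-\beta(u,y)v\wedge w-\beta(v,w)u\wedge y+\beta(v,y)u\wedge w.$$
For nondegenerate $\beta$ this is $\mathfrak{so}(\beta)$, so by continuity the Jacobi identity holds for all $\beta$.

Given $B$, let $\U=(\Lambda^2\Le)[\lambda]$ carry the $\R[\lambda]$-bilinear bracket defined by $\beta=B+\lambda\eta$. Since $[\,,]_\eta$ is onto, $\U$ is generated as a real Lie algebra by $\Lambda^2\Le$. The same holds with $\Le$ replaced by any Lorentzian subspace of dimension at least three.

\begin{lemma}\label{le:ext}
If $f$ is of M\"obius type, then $\iota$ extends to a Lie algebra homomorphism $\Psi\colon\U\to\g$.
\end{lemma}

\begin{proof}
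In Steps 1 and 2 we assume $m=2$ and complexify. An extension is unique, so it will be real.

\smallskip\noindent\emph{Step 1: two relations.} Put $T=E\partial_z-E_z$ and $D=2\ad a$. These operators commute, and $p=Tb$. From $E_{zzz}=0$ and $b'''=0$ one computes $T^2p=\Delta p$. By \eqref{eq:str} and \eqref{eq:Tq},
$$Dp=T(p-q)=Tp+\tau a,\qquad D^2p=T(Dp)=\Delta p+(T\tau)a.$$
Applying $-\sigma$ gives
\be\label{eq:cubic}
4E[a,[a,a']]=\Delta q+(T\tau)a.
\ee

Now define $\hat p,\hat q$ from $\hat a,\hat b$ by the same formulas as $p,q$. We claim that \eqref{eq:str} holds for these elements of $\U^\C$. First, $\beta(X,X)=E$ gives
$$2[\hat a,\hat b]=2EX_z\wedge X_\zb+E_\zb\hat a-E_z\hat b=\hat p-\hat q.$$
Next, let $\sigma$ be the automorphism of $\U$ induced by the $\beta$-reflection $v\mapsto v-2\beta(X,v)X/E$. It is $-1$ on $X\wedge\Le^\C$, which contains $\hat a$, $\hat b$ and $\hat p+\hat q$. This proves the claim, and so \eqref{eq:cubic} holds in $\U^\C$ as well. By symmetry, the conjugate of \eqref{eq:cubic} holds in both algebras.

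\smallskip\noindent\emph{Step 2: induction on the degree.} Let $\Lambda_+$ and $\Lambda_-$ be the spans of the coefficients of $\hat a$ and $\hat b$. Direct computation gives $[\hat a,\hat b]_\eta=0$ and $[\hat a,\hat a']_\eta=-\hat a$. So $\Lambda_\pm$ are the two ideals $\mathfrak{sl}_2(\C)$ of $\mathfrak{so}(\eta)^\C$, and $\hat a$ traces out the null conic of the Killing form of $\Lambda_+$.

Write $u_r=\lambda^{r-1}u$, and let $\U_n$ be the span of all $u_r$ with $r\leq n$. Then $[u_r,v_s]\equiv([u,v]_\eta)_{r+s}$ modulo $\U_{r+s-1}$. Start with $\Psi=\iota$ on $\U_1$. Let $n\geq2$, and suppose that $\Psi$ is defined on $\U_{n-1}$ and preserves brackets of total degree less than $n$. Extend it linearly to $\U_n$ in any way, and set
$$\delta_r(u,v)=[\Psi u_r,\Psi v_{n-r}]-\Psi[u_r,v_{n-r}],\qquad1\leq r\leq n-1.$$
Then $\delta_r(u,v)=-\delta_{n-r}(v,u)$. The Jacobi identities of the two algebras give
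\be\label{eq:coc}
\delta_r(u,[v,w]_\eta)+\delta_s(v,[w,u]_\eta)+\delta_t(w,[u,v]_\eta)=0
\ee
for positive $r,s,t$ with $r+s+t=n$.

It suffices to show that $\delta_r(\Lambda_+,\Lambda_-)=0$, and that on each $\Lambda_\pm$ the map $\delta_r$ is skew and independent of $r$. Indeed, the bracket $\Lambda^2\Lambda_\pm\to\Lambda_\pm$ is bijective, so then $\delta_r(u,v)=\mu([u,v]_\eta)$ for a linear map $\mu$. Adding $\mu(u)$ to $\Psi u_n$ makes all $\delta_r$ vanish.

Consider the mixed terms. For $n=2$ they vanish because the first equation of \eqref{eq:str} holds in both algebras. For $n\geq3$, take $u\in\Lambda_\pm$ and $v,w\in\Lambda_\mp$ in \eqref{eq:coc}. This settles $r\leq n-2$, and $r=n-1$ follows by antisymmetry.

For the pure terms we treat $\Lambda_+$, the other case being symmetric. Take a basis with $[\epsilon_1,\epsilon_2]_\eta=\epsilon_3$ cyclically. For $n=2$ there is nothing to prove.

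Let $n=3$. Since \eqref{eq:cubic} holds in both algebras, $\delta_1(\hat a,[\hat a,\hat a']_\eta)=0$, that is, $\delta_1(\hat a,\hat a)=0$. So the symmetric part of $\delta_1$ is the Killing form times a fixed vector. By \eqref{eq:coc}, $\sum\delta_1(\epsilon_i,\epsilon_i)=0$, so that vector is zero. Hence $\delta_1$ is skew and $\delta_2=\delta_1$.

Let $n\geq4$. Taking $u=v=\epsilon_i$ in \eqref{eq:coc} shows that, for $i\neq j$, $\delta_r(\epsilon_i,\epsilon_j)$ is independent of $r$ in the range $1\leq r\leq n-2$. By antisymmetry the same holds in the range $2\leq r\leq n-1$. These ranges overlap, so $\delta_r(\epsilon_i,\epsilon_j)$ is independent of $r$ and skew in $i,j$. For $d^i_r=\delta_r(\epsilon_i,\epsilon_i)$, equation \eqref{eq:coc} gives
$$d^k_{r+s}=d^i_r+d^j_s\qquad\text{if }\{i,j,k\}=\{1,2,3\}\text{ and }r+s<n.$$
Hence $d^k_3=2d^j_1+d^k_1=2d^i_1+d^k_1$. So all $d^i_1$ have a common value $d$, and $d_r^i=rd$. Finally $d^i_{n-1}=-d^i_1$ forces $d=0$.

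\smallskip\noindent\emph{Step 3: $m\geq3$.} Choose a basis $e_\alpha=X(x_\alpha)$ of $\Le$ with $x_\alpha\in U$. For a set $I$ of three or four indices, the corresponding $e_\alpha$ span a Lorentzian subspace $\Le_I$.

If $|I|=4$, the null rays of $\Le_I$ form a two-sphere that meets $U$. On an open part of it, $f$ is of M\"obius type, with the restrictions of $B$ and $\iota$ as data. So $\iota$ extends to a homomorphism $\Psi_I$ on $(\Lambda^2\Le_I)[\lambda]$. If $|I\cap J|=3$, then $\Psi_I=\Psi_J$ on $(\Lambda^2\Le_{I\cap J})[\lambda]$, because they agree on generators.

Any two sets $I$ containing $\{\alpha,\alpha'\}$ are joined by a chain of such sets, consecutive ones sharing three indices. Hence $\Psi(\lambda^re_\alpha\wedge e_{\alpha'})=\Psi_I(\lambda^re_\alpha\wedge e_{\alpha'})$ is well defined. Two basis bivectors involve at most four indices, so $\Psi$ is a homomorphism.
\end{proof}

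\begin{lemma}\label{le:irr}
Let $f\colon U\to N$ be full and of M\"obius type, with $N$ irreducible and nonflat. Then $N=\Q^n_k$ and $f=AX/\sqrt E$, where $A$ is a surjective linear map satisfying \eqref{eq:pencil}. In particular, \eqref{eq:hopf} holds.
\end{lemma}

\begin{proof}
The homomorphism $\Psi$ is onto. If $\Psi y=0$, then $[\Psi(\lambda y),\Psi y']=[\Psi y,\Psi(\lambda y')]=0$ for all $y'$, so $\Psi(\lambda y)=0$. Thus $\lambda$ induces an endomorphism $S$ of $\g$ that commutes with $\ad\g$. By Schur's lemma, $S$ is a scalar on each simple ideal of $\g^\C$.

Fix $x\in U$, and write $X=X(x)$, $\p=\p_{f(x)}$ and $\tilde u=\iota(X\wedge u)$. Let $X_i$ denote the partial derivatives of $X$. The vectors $X,X_1,\dots,X_m,X_{11}$ form a basis of $\Le$. We have $\tilde X_i=E\theta(\partial_i)$, and $\tilde X_{11}=\tilde\nabla_1(Ef_*\partial_1)$ by \eqref{eq:dY}. Hence $\tilde u\in\p$ for every $u$.

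Put $\beta_X(u,w)=E\beta(u,w)-\beta(X,u)\beta(X,w)$. Replacing $u,v,w$ by their parts $\beta$-orthogonal to $X$, we find
\be\label{eq:triple}
[[X\wedge u,X\wedge v],X\wedge w]=\beta_X(u,w)X\wedge v-\beta_X(v,w)X\wedge u.
\ee
Choose $x$ and $v=X_j$ with $\tilde v\neq0$, and take $u=w=X_i$ with $i\neq j$. Then $\beta_X(u,u)-E\lambda$ and $\beta_X(v,u)$ do not involve $\lambda$. So \eqref{eq:triple} shows that $S\tilde v\in\p$. If $\g^\C$ has two simple ideals, they are exchanged by $\sigma_{f(x)}$, and it follows that the two scalars agree. In all cases $S$ is a real scalar $\lambda_0$.

Thus $\iota$ is a surjective homomorphism for the bracket defined by $\beta=B+\lambda_0\eta$. At every $x$, the space $\Lambda^2\Le$ is the sum of $X\wedge\Le$ and $[X\wedge\Le,X\wedge\Le]_\beta$, so $\p=\{\tilde u:u\in\Le\}$. By \eqref{eq:triple},
$$\tilde R(\tilde u,\tilde v)\tilde w=\beta_X(v,w)\tilde u-\beta_X(u,w)\tilde v.$$
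This shows that $\beta_X$ descends to $\p$, and that the Ricci tensor is $(\dim N-1)\beta_X$. Since $N$ is Einstein and nonflat, $\beta_X(v,w)=k\<\tilde v,\tilde w\>$ with $k\neq0$. So $N$ has constant curvature $k$.

For null $v\in\C^m$ we have $X_{vv}=0$, whence
$$kE^2\<f_v,f_v\>=\beta_X(X_v,X_v)=-\Delta(v)/4.$$
Lemma \ref{le:cone} gives $f=AX/\sqrt E$, and $A$ is onto because $f$ is full. The quadratic form $k\<A\cdot,A\cdot\>-B$ vanishes on an open part of the light cone, so it is a multiple of $\eta$.
\end{proof}

\subsection{Surfaces}

\begin{lemma}\label{le:tri}
Let $f\colon M^2\to N$ be an umbilical isometric immersion. Around each point there is a complex coordinate in which one of the following holds:
\begin{itemize}
\item[(a)] $E=1$;
\item[(b)] $E_{zz}=0$ and $\tau$ is a nonzero constant;
\item[(c)] $f$ is of M\"obius type.
\end{itemize}
If $M$ has nonzero constant curvature, then (c) holds in the coordinate for which $E=(1+c|z|^2)^2$.
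\end{lemma}

\begin{proof}
The function $E$ is a constant multiple of $\<a,b\>$. So we may regard $z$ and $\zb$ as independent variables in $E$ and in the identity
\be\label{eq:pol}
2[a,b]=Eb'-E_zb-Ea'+E_\zb a.
\ee
Let $V$ be the finite-dimensional space of holomorphic vector fields $\varphi(b)\partial_z$, where $\varphi$ is a linear functional on $\g^\C$. Let $V_0\subset V$ be spanned by the fields $E(\cdot,\zb)\partial_z$ with $\zb$ fixed. Neither space depends on the coordinate.

Applying $\varphi$ to \eqref{eq:pol} gives
$$[E\partial_z,\varphi(b)\partial_z]=\big(2\varphi([a,b])+\varphi(a')E-\varphi(a)E_\zb\big)\partial_z\in V.$$
So $[V_0,V]\subset V$. The Lie algebra $\mathfrak v$ generated by $V_0$ therefore lies in $V$ and satisfies $[\mathfrak v,V]\subset V$. It is finite-dimensional and contains a field that does not vanish at the given point. By Lie's classification of such algebras \cite[Chapter 2]{ol}, in a suitable coordinate $\mathfrak v$ is spanned by the first one, two or three of $\partial_z$, $z\partial_z$, $z^2\partial_z$.

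In the first case $E$ is constant. In the second, $\dim V_0=2$, so $E$ is a nondegenerate Hermitian form in $(1,z)$, with determinant $\tau$. In the third, $V$ is a finite-dimensional $\mathfrak{sl}_2$-module, so $\ad\partial_z$ is nilpotent on $V$ and its elements are polynomial. Since $[z^2\partial_z,z^n\partial_z]=(n-2)z^{n+1}\partial_z$, they have degree at most two. This is (c).

If $E=(1+c|z|^2)^2$ with $c\ne0$, then $V_0$ is already spanned by the three fields above.
\end{proof}

\begin{lemma}\label{le:ab}
Let $f$ be a full umbilical isometric immersion of a plane domain. In case (a) it is a restriction of a surface of Example \ref{ex:flat}. In case (b) it is, after an affine change of $z$, a restriction of a surface of Example \ref{ex:cigar}.
\end{lemma}

\begin{proof}
Put $r=1$ in case (a) and $r=2$ in case (b). Let $W$ and $W_r$ be the spans of the values of $b$ and of its derivative $b^{(r)}$. Differentiating \eqref{eq:pol} gives $2[a,b']=b''$ in case (a), and $2[a,b'']=Eb'''+E_zb''$ in case (b). Hence in both cases
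$$[\bar W,W]\subset W+\bar W,\qquad[\bar W,W_r]\subset W_r,\qquad[\bar W_r,W_r]=0.$$

Let $I$ be the smallest $\ad W$-invariant subspace containing $W_r$. It is also $\ad\bar W$-invariant. This follows by induction on the number of brackets from
$$[\bar w,[w',v]]=[[\bar w,w'],v]+[w',[\bar w,v]].$$
As $W+\bar W$ generates $\g^\C$, the subspace $I$ is an ideal. The centralizer of $\bar W_r$ contains $W_r$, and it is $\ad W$-invariant because $[W,\bar W_r]\subset\bar W_r$. So $[I,\bar W_r]=0$. Consequently, \emph{on each simple ideal of $\g^\C$, at least one of $b^{(r)}$ and $a^{(r)}$ has zero projection.}

Let $a_i,b_i$ be the components of $a,b$, and suppose $b_i^{(r)}\not\equiv0$ for some $i\geq1$. Choose a simple ideal $\s\subset\g_i^\C$ on which $b^{(r)}$ has nonzero projection. Then $\bar\s\neq\s$, so $\g_i^\C=\s\oplus\bar\s$, with $b_i^{(r)}\in\s$ and $a_i^{(r)}\in\bar\s$. Thus $N_i$ is of complex type, and $\pi(a_i^{(r)})=0$ for the complex structure on $\g_i$ coming from $\s$.

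In particular, $\<a_i^{(r)},b_i^{(r)}\>=0$ for all $i\geq1$. Also $\<a^{(r)},b^{(r)}\>=0$, since it is a multiple of $\partial_z^r\partial_\zb^rE$. So the Euclidean component satisfies $a_0^{(r)}=0$.

\smallskip\noindent\emph{Case (a).} If $b_i'\equiv0$ for some $i\geq1$, then $a_i$ and $b_i$ are constant and commute by \eqref{eq:pol}. This contradicts fullness. Hence $N$ is of complex type and $2\xi$ is a constant $Z$. By \eqref{eq:xi}, $(Z,Z)=0$ and $f(z)=\exp(zZ)o$ for a suitable point $o$.

\smallskip\noindent\emph{Case (b).} Let $P$ be the product of the Euclidean factor and all factors of complex type. With the complex structures chosen above, the component $f_P$ satisfies $\xi''=0$. Every remaining component has $b_i''=0$, so it is of M\"obius type. By Lemma \ref{le:irr}, its target is a space form $\Q_{k_i}^{n_i}$ with $n_i\in\{2,3\}$, other than $\Hy^3$, and $\<a_i,a_i\>=-E_z^2/4k_i$.

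Put $Y=E\xi'-E_\zb\xi$. The identity $(\Phi_z\Phi^{-1})_\zb=\Ad(\Phi)(\Phi^{-1}\Phi_\zb)_z$ gives $Y=\Ad(\Phi)Y^*$. So $Y\in\p_{f_P(z)}$ and $(Y,Y)\geq0$. Moreover $Y_\zb=0$, so $(Y^*)_z=0$ and $Y_z=[\Phi_z\Phi^{-1},Y]$. With \eqref{eq:xi} and \eqref{eq:Tq}, this gives
\be\label{eq:aff}
2[\xi,Y]=E_zY-\tau\xi.
\ee
The left side is orthogonal to $\xi$ and to $Y$, so $\tau^2(\xi,\xi)=E_z^2(Y,Y)$. Since $\<a,a\>=0$ and $E_z\not\equiv0$, we obtain
\be\label{eq:bal}
\frac{(Y,Y)}{\tau^2}=\sum_i\frac1{4k_i},
\ee
the sum being over the remaining factors.

Some $k_i$ is positive. Otherwise \eqref{eq:bal} shows that there are no remaining factors and that $Y=0$. Then $\xi=0$ by \eqref{eq:aff}, and $f$ would be constant. It follows that the polynomial $E=k_i|A_iX|^2$ is nonnegative on all of $\C$. As $\tau\neq0$, an affine change of $z$ and a rescaling of $E$ give $E=1+|z|^2$.

We may now take $B=y_0^2+y_0y_\infty$. Then
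$$B+\lambda\eta=y_0^2+(1-\lambda)y_0y_\infty+\lambda(y_1^2+y_2^2).$$
This form is semidefinite only for $\lambda=1$, and it has rank three only for $\lambda=1$. By Lemma \ref{le:irr}, each remaining factor is therefore a two-sphere, and its component is $(1,z)/\sqrt{k_iE}$ up to an isometry. Several such components would lie in a totally geodesic diagonal. So there is exactly one, of curvature $k$, say.

Finally, write $2\xi=Z+\zb h$, so that $2Y=h-zZ$. Then \eqref{eq:aff} reads $[h,Z]=Z$, and \eqref{eq:bal} reads $(h,h)=1/k$. Since $2Y=\Ad(\exp zZ)h$, for any $z_0$ in the domain we have $h\in\p_o$, where
$$o=\exp\big(-\tfrac12(\log E(z_0))h\big)\exp(-z_0Z)f_P(z_0).$$
With this base point, the second component of Example \ref{ex:cigar} has the same function $\xi$ as $f_P$ and the same value at $z_0$. So the two maps coincide.
\end{proof}

\section{The main result}

\begin{theorem}\label{thm:main}
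Let $N$ be a Riemannian symmetric space. Let $f\colon M^m\to N$, $m\geq2$, be an umbilical isometric immersion of a simply connected manifold, and suppose that $f$ is not totally geodesic. Then
$$f=j\circ\tilde f\circ\psi,$$
where $\psi\colon M\to\Sigma$ is a local isometry, $j\colon\tilde N\to N$ is a totally geodesic isometric immersion, and $\tilde f\colon\Sigma\to\tilde N$ is one of the following:
\begin{itemize}
\item[(i)] a diagonal submanifold of constant curvature, as in Example \ref{ex:diag};
\item[(ii)] a submanifold of a product of space forms with $\sum1/k_i=0$, as in Example \ref{ex:pencil};
\item[(iii)] for $m=2$, a flat orbit in a space of complex type, as in Example \ref{ex:flat};
\item[(iv)] for $m=2$, a cigar in the product of a two-sphere and a space of complex type, as in Example \ref{ex:cigar}.
\end{itemize}
Conversely, every such composition is umbilical.
\end{theorem}

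\begin{proof}
The converse follows from Section 3. By Lemma \ref{le:red}, we may assume that $N$ is simply connected and $f$ is full. It suffices to find the factorization on one small connected open set $U$. Indeed, an isometry from an open connected subset of a simply connected analytic manifold into a complete analytic manifold of the same dimension extends to a local isometry \cite[Chapter VI, \S6]{kn}. By Lemma \ref{le:an}, the factorization then holds everywhere.

If $m=2$, Lemmas \ref{le:tri} and \ref{le:ab} give (iii) or (iv), unless $f$ is of M\"obius type on $U$.

If $m\geq3$, Lemma \ref{le:an} provides coordinates with $g=|dx|^2/E$. Equation \eqref{eq:umb} is the conformal Killing equation for $E\theta$. By Liouville's theorem, $E\theta=\iota(X\wedge dX)$ for a linear map $\iota$. Define
$$B(y,y)=\frac1m\operatorname{tr}_\eta\<\iota(y\wedge\cdot),\iota(y\wedge\cdot)\>.$$
For $y=X$, compute the trace in a basis made of $X_1,\dots,X_m$, $X$ and a second null vector orthogonal to the $X_i$. This gives $B(X,X)=E$, so $f$ is again of M\"obius type.

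In both cases, if $M$ has constant curvature, we use coordinates with $E=(1+c|x|^2)^2$, so that $\Delta\equiv0$. Write $f=(f_0,f_1,\dots,f_\ell)$, with $f_0$ the Euclidean component. By Lemma \ref{le:irr}, for $i\geq1$ we have $N_i=\Q^{n_i}_{k_i}$ and $f_i=A_iX/\sqrt E$, and \eqref{eq:hopf} and \eqref{eq:pencil} hold. Since $f$ is conformal,
\be\label{eq:last}
\<(f_0)_v,(f_0)_v\>=\frac{\kappa\,\Delta(v)}{4E^2}\quad\text{for all null }v,\qquad\text{where }\kappa=\sum_{i\geq1}\frac1{k_i}.
\ee

Suppose $\Delta\equiv0$. Then every nonconstant component is conformal, so it is an umbilical homothetic immersion into a space form. This gives (i).

Suppose now $\Delta\not\equiv0$, so that $M$ does not have constant curvature. We claim that $f_0$ takes values in a line. Each coordinate function $\varphi$ of $f_0$ satisfies $\operatorname{Hess}\varphi=\mu g$ for some function $\mu$, whence
$$R(u,v)\nabla\varphi=u(\mu)v-v(\mu)u.$$
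Pairing with $\nabla\varphi$ gives $d\mu\wedge d\varphi=0$. If $m=2$, the equation says that $d\mu=-K_Md\varphi$, where $K_M$ is the Gaussian curvature. So $dK_M\wedge d\varphi=0$. If $m\geq3$, the Weyl tensor vanishes, and the equation shows that, where $\nabla\varphi\neq0$, it is an eigenvector of the Ricci tensor, which is scalar on its orthogonal complement.

By analyticity and Schur's theorem, there is a dense open set on which $dK_M\neq0$ if $m=2$, and on which the Ricci tensor is not scalar if $m\geq 3$. On that set the direction of $d\varphi$ does not depend on $\varphi$. Hence $df_0$ has rank at most one. Near a point of rank one, write $\nabla df_0=g\otimes H_0$ and take a unit field $u$ in the kernel of $df_0$. Then $H_0=-df_0(\nabla_uu)$ lies in the image of $df_0$, so this image is a constant line. The claim follows by analyticity.

If $f_0$ is constant, then \eqref{eq:last} gives $\kappa=0$, and we have (ii). Otherwise $n_0=1$ by fullness, and $\kappa\neq0$ by \eqref{eq:last}. Put $k_0=-1/\kappa$, and compose $f_0$ with a unit speed parametrization $\R\to\Q^1_{k_0}$. By \eqref{eq:last}, the resulting umbilical map satisfies \eqref{eq:hopf}. By Lemma \ref{le:cone} it has the form $A_0X/\sqrt E$, and \eqref{eq:pencil} follows as in Lemma \ref{le:irr}. Since $\sum_{i\geq0}1/k_i=0$, we have (ii) again. In both cases $\rho>0$, because $f$ is an immersion.
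\end{proof}

The first consequence extends the main theorem of \cite{ot} to any number of factors, with no condition on their curvatures.

\begin{corollary}\label{cor:prod}
If $N$ is a product of space forms, then so is $\tilde N$ in Theorem \ref{thm:main}. In particular, $P=\R^n\times\Hy^3_{k_1}\times\dots\times\Hy^3_{k_\ell}$ in cases (iii) and (iv).
\end{corollary}

\begin{proof}
The Lie triple system of a nonflat irreducible factor of $\tilde N$ is simple. It projects nontrivially, hence injectively, into the triple system of some factor of $N$. So it is the triple system of a space form.
\end{proof}

\begin{corollary}\label{cor:fail}
A symmetric space $N$ has an umbilical surface lying in no totally geodesic product of space forms if and only if it contains a totally geodesic irreducible space of complex type and rank at least two. This never happens if $N$ is of compact type or of rank one.
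\end{corollary}

\begin{proof}
If there is no such subspace, then every $\tilde N$ in Theorem \ref{thm:main} is a product of space forms. Totally geodesic surfaces themselves have constant curvature.

Conversely, let $P\subset N$ be such a subspace, and take the flat surface of Proposition \ref{pr:full}. Any totally geodesic submanifold containing it has a Lie triple system containing that of $P$. By the proof of Corollary \ref{cor:prod}, it is not a product of space forms.
\end{proof}

Likewise, when $P$ has rank at least two, the cigar of Proposition \ref{pr:full} lies in no totally geodesic product of space forms, since the triple system of such a product would project onto that of $P$. So neither (iii) nor (iv) can be omitted from Theorem \ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{gl} H. Garland and J. Lepowsky, \emph{Lie algebra homology and the Macdonald--Kac formulas}, Invent. Math. \textbf{34} (1976), 37--76.

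\bibitem{he} S. Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem{ilmt} S. Igonin, J. van de Leur, G. Manno and V. Trushkov, \emph{Infinite-dimensional prolongation Lie algebras and multicomponent Landau--Lifshitz systems associated with higher genus curves}, arXiv:1209.2999.

\bibitem{jt} M. I. Jimenez and R. Tojeiro, \emph{Umbilical submanifolds of $\Hy^k\times\Sf^{n-k+1}$}, arXiv:2105.13833.

\bibitem{kn} S. Kobayashi and K. Nomizu, \emph{Foundations of differential geometry}, Vol. I, Interscience, 1963.

\bibitem{ktuy} M. Kokubu, M. Takahashi, M. Umehara and K. Yamada, \emph{An analogue of minimal surface theory in $SL(n,\C)/SU(n)$}, arXiv:math/0008016.

\bibitem{mt1} B. Mendon\c ca and R. Tojeiro, \emph{Submanifolds of products of space forms}, Indiana Univ. Math. J. \textbf{62} (2013), 1283--1314.

\bibitem{mt2} B. Mendon\c ca and R. Tojeiro, \emph{Umbilical submanifolds of $\Sf^n\times\R$}, Canad. J. Math. \textbf{66} (2014), 400--428.

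\bibitem{ni} Y. Nikolayevsky, \emph{Totally umbilical submanifolds of symmetric spaces}, Mat. Fiz. Anal. Geom. \textbf{1} (1994), 314--357.

\bibitem{ol} P. J. Olver, \emph{Equivalence, invariants, and symmetry}, Cambridge University Press, 1995.

\bibitem{ot} J. Orjuela and R. Tojeiro, \emph{Umbilical surfaces of products of space forms}, arXiv:1310.2652.

\bibitem{rm} G. H. M. Roelofs and R. Martini, \emph{Prolongation structure of the Landau--Lifshitz equation}, J. Math. Phys. \textbf{34} (1993), 2394--2399.

\bibitem{st} R. Souam and E. Toubiana, \emph{Totally umbilic surfaces in homogeneous $3$-manifolds}, Comment. Math. Helv. \textbf{84} (2009), 673--704.

\end{thebibliography}
\end{document}
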